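\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the test for surjective displacement]{A short proof of the polyhedral test for surjective displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lins showed that finitely many limits, one for each proper face of the unit ball, decide whether $f - \id$ is onto when $f$ is nonexpansive with respect to a polyhedral norm. We give a short proof by induction on the dimension of the faces. It uses only the contraction mapping principle and basic facts about polytopes, and it yields an explicit bound on the approximate fixed point sets. We also show by an example in the plane that the underlying limit condition is not sufficient for general norms.
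\end{abstract}

\maketitle

\section{Introduction}

A nonexpansive map on a finite dimensional normed space may have no fixed point, and a fixed point that does exist may disappear when a constant is added to the map. The maps $f$ for which every translate $f+u$ has a fixed point are those for which $f-\id$ is onto. They are said to have \emph{surjective displacement}. Hochart \cite{Hochart19} showed that they are exactly the maps whose approximate fixed point sets are all bounded.

For polyhedral norms, Lins \cite[Theorem 4.1]{Lins21} turned this property into a finite test. One picks a ray through each proper face of the unit ball and checks that a certain component of the displacement tends to $-\infty$ along that ray. The test comes from nonlinear Perron-Frobenius theory. It generalizes a criterion of Akian, Gaubert, and Hochart \cite{AkGaHo20} for order-preserving, additively homogeneous maps on $\R^n$, which solved a problem of Gaubert and Gunawardena \cite{GaGu04}. The proof of that special case relies on the order structure of $\R^n$.

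The only proof of the general test that we know is the one in \cite{Lins21}. It extracts a horofunction from an unbounded sequence of approximate fixed points, and identifies it using Walsh's description of the horofunction boundary of a normed space \cite{Walsh07}. This gives a criterion that involves every direction. A further comparison of limits, based on directional derivatives of the norm, reduces the directions to a finite set. Fixed points are then obtained from a theorem on bounded orbits.

The proof given here needs none of these steps. Its idea is to slide an approximate fixed point backwards, parallel to the test ray of its face, until it meets the cone over a smaller face. The test limits how far the point can move, so it is still an approximate fixed point when it arrives. After at most $\dim X$ moves it is at the origin, and this bounds its norm. This induction is our contribution. The other ingredients are standard or are adapted from \cite{Lins21}, and we credit and prove them where they appear.

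Section \ref{sec:prelim} fixes notation and recalls the facts about polytopes that we need. Section \ref{sec:surj} has two short lemmas that hold for any norm. In Section \ref{sec:poly} we prove the test, record what else the proof gives, and end with an example that answers a question from \cite{Lins21}.

\section{Preliminaries} \label{sec:prelim}

Throughout, $X$ is a real normed space of finite dimension $n \ge 1$. We write $B_1$ and $B_1^*$ for the closed unit balls of $X$ and its dual, and
$$J(x) = \{ \nu \in B_1^* : \inner{x,\nu} = \|x\| \}$$
for the set of norming functionals of $x \in X$. With this normalization $J(0) = B_1^*$.

Let $f: X \rightarrow X$ be \emph{nonexpansive}, so that $\|f(y)-f(z)\| \le \|y-z\|$ for all $y,z \in X$. The letter $g$ always stands for its \emph{displacement map} $g = f - \id$, which is $2$-Lipschitz. The \emph{approximate fixed point sets} of $f$ are
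$$A_\delta = \{ y \in X : \|g(y)\| \le \delta \}, \qquad \delta \ge 0.$$

The norm is \emph{polyhedral} if $B_1$ is a polytope. A \emph{proper face} of $B_1$ is a nonempty face other than $B_1$ itself. Its \emph{dual face} and the cone over it are
$$F^* = \{ \nu \in B_1^* : \inner{x,\nu} = 1 \text{ for all } x \in F \}, \qquad K_F = \{ tx : t \ge 0, \ x \in F \}.$$
Note that $F^* \subseteq J(w)$ for every $w \in K_F$. We write $\ri$ for the relative interior and $\ext$ for the set of extreme points. The following facts about polyhedral norms are elementary; see for example \cite[Chapter 2]{Ziegler}.
\begin{enumerate}[(P1)]
\item The set $\ext B_1^*$ is finite, and $\|x\| = \max_{\nu \in \ext B_1^*} \inner{x,\nu}$ for all $x \in X$.
\item There are finitely many proper faces $F$, and their relative interiors cover the unit sphere. Each $K_F$ is a closed convex cone whose relative boundary consists of $0$ and the cones over the faces strictly contained in $F$.
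\item If $x \in \ri F$, then $J(x) = F^*$. This is a nonempty face of $B_1^*$, and each point of $\ri F^*$ is a convex combination of the points of $F^* \cap \ext B_1^*$ in which all weights are positive.
\end{enumerate}

\section{Surjective displacement} \label{sec:surj}

The first lemma is the familiar fact that $\id - f$ is accretive (see \cite[Section 13]{Deimling}). Both directions of the test will follow from it.

\begin{lemma} \label{lem:accretive}
Let $f: X \rightarrow X$ be nonexpansive. If $\nu \in J(y-z)$, then $\inner{g(y),\nu} \le \inner{g(z),\nu}$.
\end{lemma}

\begin{proof}
We have $\inner{f(y)-f(z),\nu} \le \|f(y)-f(z)\| \le \|y-z\| = \inner{y-z,\nu}$.
\end{proof}

The second lemma is the easy half of Hochart's characterization. We prove it by the classical device of approximating $f$ by contractions, as in \cite{KoNe81}.

\begin{lemma} \label{lem:onto}
Let $f: X \rightarrow X$ be nonexpansive. If every $A_\delta$ is bounded, then $g$ maps onto $X$.
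\end{lemma}

\begin{proof}
Fix $u \in X$. For each integer $k \ge 1$, the contraction $\frac{k}{k+1}(f-u)$ has a fixed point $y_k$. Then $g(y_k) = u + y_k/k$, and
$$(1+\tfrac{1}{k})\|y_k\| = \|f(y_k) - u\| \le \|y_k\| + \|f(0)-u\|.$$
Hence $\|y_k/k\| \le \|f(0)-u\|$, so all the $y_k$ lie in $A_\delta$ with $\delta = \|u\| + \|f(0)-u\|$. The sequence $y_k$ is therefore bounded, and any limit point $y$ satisfies $g(y) = u$.
\end{proof}

\section{Polyhedral norm nonexpansive maps} \label{sec:poly}

We can now state and prove the test.

\begin{theorem}[{Lins \cite[Theorem 4.1]{Lins21}}] \label{thm:main}
Suppose that the norm of $X$ is polyhedral and that $f: X \rightarrow X$ is nonexpansive. Fix arbitrary points $x_F \in \ri F$ and $x_F^* \in \ri F^*$ for each proper face $F$ of $B_1$. The map $f - \id$ is onto if and only if
\begin{equation} \label{eq:test}
\lim_{t \rightarrow \infty} \inner{f(t x_F) - t x_F, x_F^*} = -\infty \quad \text{for all proper faces } F.
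\end{equation}
\end{theorem}

For $0 \le k \le n$, let $S_k$ be the union of $\{0\}$ and the cones $K_F$ over the proper faces with $\dim F < k$. Thus $S_0 = \{0\}$ and $S_n = X$. The next observation moves a point from $S_{k+1}$ to $S_k$. It is the same step that appears in the usual inductive proof of Carath\'eodory's theorem.

\begin{lemma} \label{lem:slide}
Let $F$ be a proper face of the polytope $B_1$ with $\dim F \le k$, and let $x \in F$. Every $y \in K_F$ can be written as $y = tx + w$ with $t \ge 0$ and $w \in K_F \cap S_k$.
\end{lemma}

\begin{proof}
The set of $t \ge 0$ with $y - tx \in K_F$ is closed and contains $0$. It is bounded, because any $\nu \in F^*$ is nonnegative on $K_F$ while $\inner{y-tx,\nu} = \|y\|-t$. Let $t$ be its largest element. Then $w = y - tx$ is on the relative boundary of $K_F$, so $w \in S_k$ by (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
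\emph{Sufficiency.} Assume \eqref{eq:test}. As there are finitely many faces, for each $\delta \ge 0$ there is a number $\tau(\delta) \ge 0$ such that
\begin{equation} \label{eq:tau}
\inner{g(t x_F), x_F^*} < -\delta \quad \text{for all } t > \tau(\delta) \text{ and all proper faces } F.
\end{equation}
We show by induction on $k$ that $A_\delta \cap S_k$ is bounded for every $\delta \ge 0$. This is trivial for $k = 0$, and the case $k = n$ gives surjectivity by Lemma \ref{lem:onto}.

Let $y \in A_\delta \cap S_{k+1}$, say $y \in K_F$ with $\dim F \le k$. By Lemma \ref{lem:slide}, $y = t x_F + w$ with $t \ge 0$ and $w \in K_F \cap S_k$. Since $x_F^* \in J(w) = J(y - t x_F)$, Lemma \ref{lem:accretive} gives
$$-\delta \le \inner{g(y), x_F^*} \le \inner{g(t x_F), x_F^*}.$$
So $\|y - w\| = t \le \tau(\delta)$ by \eqref{eq:tau}. As $g$ is $2$-Lipschitz, it follows that $w \in A_{\delta + 2\tau(\delta)}$. Therefore
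\begin{equation} \label{eq:step}
A_\delta \cap S_{k+1} \subseteq \left( A_{\delta + 2 \tau(\delta)} \cap S_k \right) + \tau(\delta) B_1,
\end{equation}
and the right side is bounded by the induction hypothesis.

\emph{Necessity.} Assume that $g$ is onto. Fix a proper face $F$, and let $x = x_F$ and $V = F^* \cap \ext B_1^*$. By (P3), $x_F^*$ is a convex combination of the points of $V$ whose smallest weight $\lambda$ is positive. Given $M > 0$, choose $y$ with $g(y) = g(0) - Mx$, so that
\begin{equation} \label{eq:choice}
\inner{g(y) - g(0), \nu} \le -M \quad \text{for all } \nu \in V.
\end{equation}
By (P1), $\|tx-y\|$ is the maximum of the finitely many affine functions $t \mapsto t\inner{x,\nu} - \inner{y,\nu}$ with $\nu \in \ext B_1^*$. By (P3), their slopes equal $1$ for $\nu \in V$ and are smaller otherwise. So for every sufficiently large $t$, some $\mu \in V$ belongs to $J(tx - y)$. Lemma \ref{lem:accretive} now gives
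\begin{align*}
\inner{g(tx) - g(0), \mu} &\le -M && (\text{by \eqref{eq:choice}, since } \mu \in J(tx-y)), \\
\inner{g(tx) - g(0), \nu} &\le 0 \quad \text{for all } \nu \in V && (\text{since } \nu \in J(tx - 0)).
\end{align*}
Taking the convex combination, $\inner{g(tx) - g(0), x_F^*} \le -\lambda M$ for all large $t$. Since $\lambda$ does not depend on $M$, this proves \eqref{eq:test}.
\end{proof}

\begin{remark}
The necessity argument is a condensed form of the one in \cite[Lemma 3.4 and Theorem 4.1]{Lins21}. In place of directional derivatives it uses the inclusion $J(tx-y) \subseteq J(x)$ for large $t$, a standard property of polyhedral norms that is also used in \cite[Lemma 2.2]{Lins24}.
\end{remark}

\begin{remark} \label{rem:bound}
The sufficiency argument uses only that $x_F \in F$ and $x_F^* \in F^*$, so the relative interiors are not needed in that direction. It is also quantitative. Let $\delta_0 = \delta$ and $\delta_{j+1} = \delta_j + 2\tau(\delta_j)$. Applying \eqref{eq:step} $n$ times shows that every $y \in A_\delta$ satisfies
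$$\|y\| \le \tau(\delta_0) + \dots + \tau(\delta_{n-1}).$$
With $\delta = \|u\|$, this bounds the fixed points of $f+u$ using only the values of $f$ on the test rays.
\end{remark}

The same proof recovers the polyhedral case of \cite[Theorem 3.7]{Lins21}, from which the test was originally deduced.

\begin{corollary} \label{cor:five}
For a nonexpansive map $f$ on a space $X$ with a polyhedral norm, the following statements are equivalent.
\begin{enumerate}[(a)]
\item Every $A_\delta$ is bounded.
\item For each $u \in X$, the fixed point set of $f+u$ is nonempty and bounded.
\item $g$ is onto.
\item $g$ has dense range.
\item Each unit vector $x$ has an $x^* \in J(x)$ with $\inner{g(tx),x^*} \rightarrow -\infty$ as $t \rightarrow \infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The fixed points of $f+u$ are the solutions of $g(y) = -u$, and they lie in $A_{\|u\|}$. So (a) implies (b) by Lemma \ref{lem:onto}, and clearly (b) implies (c) and (c) implies (d). The necessity argument needs only (d), because \eqref{eq:choice} holds whenever $g(y)$ is within distance $1$ of $g(0) - (M+1)x$. By (P2) any unit vector can serve as $x_F$ for some $F$, so (d) implies (e). Finally, assume (e). Choose $x_F \in \ri F$ for each $F$, and let $x_F^* \in J(x_F) = F^*$ be given by (e). By Remark \ref{rem:bound} the sufficiency argument applies to these points, and it yields (a).
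\end{proof}

Our induction depends on having finitely many faces. Lins, who also proved Corollary \ref{cor:five} for smooth norms, asked at the end of \cite[Section 3]{Lins21} whether (e) implies (c) for every norm in finite dimensions. It does not.

\begin{example}
Give $\R^2$ the norm $\|(a,b)\| = \max \{ \sqrt{a^2+b^2}, \, |a-b| \}$. Let $a^+ = \max\{a,0\}$, and define
$$f(a,b) = \gamma(a^+), \qquad \text{where } \gamma(s) = \bigl( \sqrt{1+s^2}, \, \arsinh s \bigr).$$
For $s \ge 0$ the vector $\gamma'(s) = (s,1)/\sqrt{1+s^2}$ has norm $1$. Since $|a| \le \|(a,b)\|$, the map $f$ is nonexpansive. The first coordinate of $g$ is always positive, so $f$ has no fixed point and (c) fails.

To check (e), let $x = (a,b)$ be a unit vector. If $x \ne (1,0)$, then $a < 1$, and $t^{-1} f(tx)$ converges to $(a^+,0)$, which has norm less than $1$. Hence $\inner{g(tx),x^*} \rightarrow -\infty$ for every $x^* \in J(x)$. If $x = (1,0)$, then the functional $x^* : (a,b) \mapsto a - b$ belongs to $J(x)$, and
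$$\inner{g(tx),x^*} = \sqrt{1+t^2} - t - \arsinh t \rightarrow -\infty.$$
\end{example}

\begin{thebibliography}{9}

\bibitem{AkGaHo20}
M.~Akian, S.~Gaubert, and A.~Hochart.
\newblock A game theory approach to the existence and uniqueness of nonlinear {P}erron-{F}robenius eigenvectors.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40:207--231, 2020.

\bibitem{Deimling}
K.~Deimling.
\newblock {\em Nonlinear Functional Analysis}.
\newblock Springer, Berlin, 1985.

\bibitem{GaGu04}
S.~Gaubert and J.~Gunawardena.
\newblock The {P}erron-{F}robenius theorem for homogeneous, monotone functions.
\newblock {\em Trans. Amer. Math. Soc.}, 356:4931--4950, 2004.

\bibitem{Hochart19}
A.~Hochart.
\newblock An accretive operator approach to ergodic zero-sum stochastic games.
\newblock {\em J. Dyn. Games}, 6:27--51, 2019.

\bibitem{KoNe81}
E.~Kohlberg and A.~Neyman.
\newblock Asymptotic behavior of nonexpansive mappings in normed linear spaces.
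\newblock {\em Israel J. Math.}, 38:269--275, 1981.

\bibitem{Lins21}
B.~Lins.
\newblock Nonexpansive maps with surjective displacement.
\newblock arXiv:2108.03097, 2021.

\bibitem{Lins24}
B.~Lins.
\newblock Real analytic nonexpansive maps on polyhedral normed spaces.
\newblock arXiv:2407.16671, 2024.

\bibitem{Walsh07}
C.~Walsh.
\newblock The horofunction boundary of finite-dimensional normed spaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 142:497--507, 2007.

\bibitem{Ziegler}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}, volume 152 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1995.

\end{thebibliography}

\end{document}
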